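# Exact Simulation of Brown–Resnick Random Fields on Arbitrary Domains in Almost Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a Brown–Resnick field on $\mathbb R^m$ whose variogram is isotropic and valid in every dimension. We give an algorithm that samples $M(t_1),\dots,M(t_d)$ exactly in $d^{1+o(1)}$ operations, measured in any $L_p$ norm. The locations may be irregular and need not lie in a fixed compact set. We only require that their spread, the size of the variogram and the conditioning of the problem be polynomial in $d$. The bound counts all operations, and no sampler for the underlying Gaussian field is assumed. For variograms of polynomial growth and separated locations the cost is $d(\log d)^{O(1)}$. For such variograms on growing domains, the exact algorithms known so far take at least quadratic time.

## 1. Introduction

Let $X$ be a centered Gaussian field on $\mathbb R^m$ with stationary increments and variogram $\gamma(|h|)=\operatorname{Var}(X(t+h)-X(t))$. Take iid copies $(X_n)$ of $X$ and, independently, the arrivals $(A_n)$ of a unit rate Poisson process. The Brown–Resnick field [4, 13] is

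$$M(t)=\sup_{n\ge1}\big\{-\log A_n+X_n(t)-\tfrac12\operatorname{Var}X(t)\big\}.\tag{1.1}$$

It is stationary and max-stable, with standard Gumbel marginals. Our aim is to sample $M(t_1),\dots,M(t_d)$ without bias, at a cost close to that of writing down the answer, however large the region covered by the locations.

We show that $d^{1+o(1)}$ operations suffice for the standard isotropic variogram models; Theorem 2.1 gives the precise statement. As an illustration, let $X$ be a fractional Brownian field, so that $\gamma(r)=r^\alpha$ with $0<\alpha<2$. On a box of $d$ points of $\mathbb Z^m$ our algorithm uses $d(\log d)^{O(1)}$ operations. On any $d$ points whose mutual distances lie between $d^{-a}$ and $d^{a}$, for a fixed $a$, it uses $d^{1+o(1)}$.

The motivation comes from spatial extremes, where Brown–Resnick fields are a benchmark model and most quantities of interest must be found by simulation [22]. Large domains are a known difficulty. Truncating (1.1) there leads to large errors or long running times [19].

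Write $c(d)\ge d$ for the cost of sampling $X$ at the $d$ locations. Dieker and Mikosch [6] gave an exact algorithm that needs at least $d$ Gaussian vectors on average. The extremal functions algorithm of Dombry, Engelke and Oesting [7] needs exactly $d$ on average. Both work on any domain, at a cost of at least $d\,c(d)\ge d^2$. The normalized spectral representation [21] needs fewer spectral functions, but these are expensive to sample in the Gaussian case [20].

Liu, Blanchet, Dieker and Mikosch [16], whose work is our starting point, reduced the cost to $o(d^\epsilon c(d))$ for every $\epsilon>0$. Their locations lie in a fixed set on which $X$ is bounded. The number of Gaussian vectors they draw grows exponentially with the largest variance of $X$ on that set. Oesting and Strokorb [22, Section 4.1] point out that this dependence on the domain makes the result hard to compare with [6, 7].

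All of these methods evaluate every retained term of (1.1) at every location. This cannot give a near-linear algorithm in general: on a large domain with weak dependence, the number of terms that attain the maximum somewhere is itself of order $d$. Our method evaluates a term only near the places where it is large, and decides exactly that it is small elsewhere without sampling it there. A term need not be confined to a small region. When $\gamma$ grows logarithmically, for instance, it can be large at many distant locations. We therefore search through a hierarchy of scales. The main difficulty is that skipping a region conditions random variables which are shared with neighboring regions. We handle this conditioning by a recursion, and show that the recursion is subcritical.

Several ingredients are borrowed. Proposing one exceedance and correcting for overcounting goes back to [14], and is used for Gaussian fields in [1, 16]. The tilting along one location is the spine construction of [17]. The induction in Lemma 5.2 is that of the Lovász local lemma [8]. The recursion follows the idea of the lazy samplers of Anand and Jerrum [2] and He, Wang and Yin [10]; like [10], it uses a Bernoulli factory [15]. We also use exponential sums [3], process convolutions [11], shifted grids [12] and the composition method [5].

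Section 2 states the main result and Section 3 outlines the strategy. Section 4 reduces the problem to local ones. Section 5, the core of the paper, solves the local problem. Section 6 assembles the algorithm and bounds its complexity.

## 2. Main Result

We make the following assumptions on the variogram.

**A1)** There are $\beta_0,\beta_1\ge0$ and a measure $\nu$ on $(0,\infty)$ with $\int\min(1,s)\,\nu(ds)<\infty$ such that

$$\gamma(r)=\beta_0+\beta_1r^2+\int_0^\infty(1-e^{-sr^2})\,\nu(ds),\qquad r>0.$$

**A2)** We can evaluate $\gamma$, $\ \beta_0+\nu((x,\infty))$ and $\beta_1+\int_{(0,x]}s\,\nu(ds)$ in $O(1)$ operations. We can obtain the $k$-point Gauss quadrature rule of $\nu$ on $(x,2x]$ in $k^{O(1)}$ operations.

By Schoenberg's theorem [23], A1) describes exactly the isotropic variograms that are continuous off the origin and valid in every dimension. It covers the power, Matérn, powered exponential, Cauchy and logarithmic models, with or without a nugget. It implies that $\gamma$ is nondecreasing and that $\gamma(xr)\le x^2\gamma(r)$ for $x\ge1$. The quantities involving $\nu$ in A2) are used only to build a table of polylogarithmic size.

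The assumptions on the $d\ge2$ locations involve two known numbers $D$ and $N\ge3$. The unit of length is ours to choose.

**B1)** $1\le|t_i-t_j|\le D$ for $i\ne j$, and $\max(d,D,\gamma(D))\le N$.

**B2)** $\operatorname{Var}\big(\sum_ix_iX(t_i)\big)\ge|x|^2/N$ whenever $\sum_ix_i=0$.

Costs are counted in the real-number model, as in [16]. Arithmetic, comparison, rounding, memory access, drawing a uniform variable, and evaluating $\exp$, $\log$, the normal distribution function $\Phi$ or its inverse each count as one operation.

**Theorem 2.1.** *Assume* A1), A2), B1) *and* B2). *The output of Algorithm M in Section 6 has exactly the law of $(M(t_1),\dots,M(t_d))$. For every $p\ge1$, its total number $R$ of operations satisfies*

$$\|R\|_p\le C_{m,p}\;d\,\exp\big(C_m\sqrt{\log N\,\log\log N}\big).$$

*The constants do not depend on the variogram or on the locations.*

**Corollary 2.2.** *Fix $a,q,\epsilon>0$, $p\ge1$, and a variogram that satisfies* A1), A2) *and is not a multiple of $r^2$.*

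1. *If all distances between locations lie in $[q,d^a]$, then $\|R\|_p=O(d^{1+\epsilon})$.*
2. *If in addition $\gamma(r)\ge r^\alpha$ for some $\alpha>0$ and all large $r$, then a different choice of the algorithm's parameter gives $\|R\|_p=O(d(\log d)^{C})$, with $C=C(m,\alpha)$.*
3. *If $\gamma(r)=r^\alpha$ with $0<\alpha<2$, then part 1 holds with $[d^{-a},d^a]$ in place of $[q,d^a]$.*

**Remark 2.3.** The exponent 1 is optimal, since the output has $d$ entries. Another drift in (1.1) only shifts $M$ by a known function. Anisotropic and deformed models are covered by transforming the locations. The theorem does not cover arbitrary covariance matrices or the renewal sequences allowed in [16]. It gives no useful bound for analytic variograms on very fine grids, where B2) forces $N$ to be huge. Our constants are large, and we make no claim about speed in practice.

## 3. Building Blocks For Our Algorithm

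We refer to the indices $1,\dots,d$ as *sites*, and write $M_i=M(t_i)$ and $\Gamma_{ij}=\operatorname{Var}(X(t_i)-X(t_j))$. Set

$$\Theta=\log N,\qquad \varepsilon=e^{-\Theta^2/2},\qquad \ell=-2\log\Theta .$$

Implicit constants depend only on $m$, and constants $C_p$ also on $p$. We may assume that $N$ exceeds a constant depending on $m$. In particular, every quantity $N^{O(1)}\varepsilon$ below is small.

The terms of (1.1), restricted to the sites, form a Poisson process on $\mathbb R^d$. Call its intensity $\Lambda$. Exponential tilting shows [6, 7] that, for each fixed $j$, $\Lambda$ is the image of $e^{-u}du\otimes\mathbb P$ under

$$y_i=u+X(t_i)-X(t_j)-\Gamma_{ij}/2,\qquad i=1,\dots,d.\tag{3.1}$$

In particular, $\Lambda(y_i>x)=e^{-x}$.

The *list* of a term $y$ is $\{(i,y_i):y_i>\ell\}$. The expected total length of all lists is only $d\Theta^2$. The lists determine $(M_i)$ unless $\min_iM_i\le\ell$, an event of probability at most $de^{-\Theta^2}$. Our main task is thus to sample the Poisson process of nonempty lists.

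We will use the following bound on random sums. Suppose a procedure makes $T$ calls in succession, and the cost of each has conditional $L_p$ norm at most $z$ given the past. By the inequalities of Minkowski and Markov, the total cost has $L_p$ norm at most

$$z\sum_{k\ge1}\mathbb P(T\ge k)^{1/p}\le 2z\,(1+\|T\|_{2p}).\tag{3.2}$$

The next two lemmas allow us to use slow methods on rare events.

**Lemma 3.1.** *Let $\mu$ be a measure and $0\le f\le F=\sum_{k=1}^{n'}\theta_k\mathbf 1_{\mathcal B_k}$. Suppose that $n'=N^{O(1)}$ and that $\theta_k\mu(\mathcal B_k)\le\eta$ for a known $\eta=N^{O(1)}\varepsilon$. Suppose also that $N^{O(1)}$ operations suffice to compute $\mu(\mathcal B_k)$, to sample from $\mu(\cdot\mid\mathcal B_k)$, and to evaluate $f$ and $F$. Then a Poisson process with intensity $f\mu$ can be sampled at a cost with $L_p$ norm at most $C_p$. This remains true if each point costs a further $N^{O(1)}$ operations.*

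*Proof.* Draw a Poisson number $Z$, with mean $n'\eta$, of uniform labels $k$. Keep each with probability $\theta_k\mu(\mathcal B_k)/\eta$, sample a point from $\mu(\cdot\mid\mathcal B_k)$, and keep that point with probability $f/F$. The resulting intensity is $f\mu$. The cost is $O(1)+N^{O(1)}Z$, and $\mathbb EZ^p\le C_pn'\eta$. ∎

**Lemma 3.2.** *The law of $(M_i)$ given $\min_iM_i\le\ell$ can be sampled at a cost with $L_p$ norm at most $C_pN^{O(1)}$.*

*Proof.* Choose $i$ uniformly, sample $M$ given $M_i\le\ell$, and accept with probability $1/\#\{j:M_j\le\ell\}\ge1/d$. Repeat until acceptance. The result has the required law, because the marginals of $M$ are identical.

Given $M_i\le\ell$, the terms are Poisson with intensity $\Lambda$ restricted to $\{y_i\le\ell\}$. We generate them in the manner of [6]. At each arrival $x$ of a rate $d$ Poisson process, choose $j$ uniformly and sample (3.1) with $u=-\log x$. Keep the term if $y_j$ is its largest coordinate and $y_i\le\ell$. Stop when $-\log x$ falls below all current maxima, that is, at the first arrival after $\max_je^{-M_j}$.

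Each arrival costs $N^{O(1)}$. Moreover, $\mathbb P(e^{-M_j}>x\mid M_i\le\ell)\le e^{\Theta^2-x}$. Hence the number of arrivals has $L_p$ norm at most $C_pN^{O(1)}$, and (3.2) completes the proof. ∎

## 4. Reduction to Local Problems

### 4.1. A sparse representation

We first write the Gaussian field, up to a very small error, in terms of independent variables that each act at a single scale.

**Lemma 4.1.** *In $d\,\Theta^{O(1)}$ operations we can compute vectors $c_1,\dots,c_d\in\mathbb R^n$, and a range $\rho_a\in[0,\infty]$ for each coordinate $a$, with the following properties. Here $S=\Theta^{O(1)}$ is a known integer.*

**F1)** $\big||c_i-c_j|^2-\Gamma_{ij}\big|\le N^{O(1)}\varepsilon^2$.

**F2)** *Each $c_i$ has at most $S$ nonzero entries, and $n\le dS$. Let $r'\ge r\ge1$. If $\rho_a\le r$, the locations with $c_{ia}\ne0$ have sup-norm diameter less than $r$. At most $S(r'/r)^m$ coordinates of range greater than $r$ are nonzero at some location in a given cube of side $r'$.*

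**F3)** *Let $1\le r\le N^2$. If $\rho_a\le r$, then $c_{ia}^2\le2\gamma(r)$. If $\rho_a>r$, then $(c_{ia}-c_{ja})^2\le S\gamma(r)|t_i-t_j|^2/r^2$.*

*Proof.* We begin by discretizing $\nu$, for $1\le r\le N^2$. Let $s_-=\varepsilon^2N^{-4}$, and let $s_+$ be the least number of the form $2^js_-$ that exceeds $\Theta^2$. Replace $1-e^{-sr^2}$ by $sr^2$ for $s\le s_-$, and by 1 for $s>s_+$. Both replacements have relative error at most $2\varepsilon^2$.

On each of the $O(\Theta^2)$ remaining intervals $(x,2x]$, use the Gauss rule with $k=\lceil\Theta^2\rceil$ nodes. It has nonnegative weights and is exact for polynomials of degree less than $2k$. Put $z=xr^2$. On this interval, the Taylor polynomial of $s\mapsto e^{-sr^2}$ of degree $2k-1$ at $3x/2$ has error at most

$$e^{-z}(z/2)^{2k}/(2k)!\le4^{-k}\min(1,z)\le2\varepsilon^2(1-e^{-sr^2}).$$

We obtain a function with $O(\Theta^4)$ terms and nonnegative coefficients,

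$$\tilde\gamma(r)=\tilde\beta_0+\tilde\beta_1r^2+\sum_q\omega_q(1-e^{-s_qr^2}),$$

such that $|\tilde\gamma-\gamma|\le4\varepsilon^2\gamma$ on $[1,N^2]$. Since $s_q\ge s_-$ and $\tilde\gamma(1)\le2N$, we have $\omega_q\le N^{O(1)}\varepsilon^{-2}$.

Next let $h=1/\Theta$, $\zeta=(2h/\sqrt\pi)^m$ and $\varphi(x)=(e^{-2|x|^2}-e^{-2\Theta^2})_+$. Then

$$\zeta\sum_{z\in\mathbb Z^m}\varphi(x-hz)\varphi(x'-hz)=e^{-|x-x'|^2}+O(\varepsilon^4).\tag{4.1}$$

Indeed, without the truncation the left side equals $e^{-|x-x'|^2}\zeta\sum_ze^{-4|(x+x')/2-hz|^2}$. By Poisson summation this is $e^{-|x-x'|^2}(1+O(e^{-\pi^2\Theta^2/4}))$. The truncation changes it by $O(e^{-2\Theta^2})$.

Give $c_i$ the following coordinates:

- $(\zeta\omega_q/2)^{1/2}\varphi(\sqrt{s_q}\,t_i-hz)$ for each pair $(q,z)$, with range $3\Theta/\sqrt{s_q}$;
- the $m$ coordinates of $\tilde\beta_1^{1/2}t_i$, with range $\infty$;
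- a coordinate $(\tilde\beta_0/2)^{1/2}$ that is zero at all other sites, with range 0.

Discard the coordinates that vanish at every site. Property F1) follows from (4.1). Property F2) follows by counting lattice points, since $\varphi$ is supported in the ball of radius $\Theta$.

For F3), consider a coordinate $(q,z)$. If its range is at most $r$, then $s_qr^2\ge1$, so $\omega_q\le2\tilde\gamma(r)$. If its range exceeds $r$, then $s_qr^2<9\Theta^2$, and $1-e^{-x}\ge x/(1+x)$ gives $\omega_qs_qr^2\le(1+9\Theta^2)\tilde\gamma(r)$. As $\varphi$ is bounded by 1 and is 2-Lipschitz, F3) follows. For the other coordinates use $\tilde\beta_0+\tilde\beta_1r^2\le\tilde\gamma(r)$. ∎

The error in F1) can be absorbed exactly into the law of the coefficients. Write $\bar c_i=c_i-c_1$. For $c,g\in\mathbb R^n$ and $u\in\mathbb R$, put

$$y_c=u+\langle c,g\rangle-|c|^2/2 .$$

**Lemma 4.2.** *In $N^{O(1)}$ operations we can compute a vector $g_0$ and a symmetric matrix $E$, both of norm $N^{O(1)}\varepsilon^2$, such that $\Lambda$ is the image of*

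$$\mu(du,dg)=e^{-u}du\otimes\mathrm{Normal}(g_0,I+E)(dg)$$

*under the map $y_i=y_{\bar c_i}$, $i=1,\dots,d$.*

*Proof.* Let $\Sigma$ be the covariance matrix of $(X(t_i)-X(t_1))_{i\ge2}$. By B2), its eigenvalues are at least $1/N$. Let $L$ have rows $\bar c_i$, $i\ge2$. By F1) and polarization, $\|LL^\top-\Sigma\|\le N^{O(1)}\varepsilon^2$. Hence $L^+=L^\top(LL^\top)^{-1}$ has norm at most $\sqrt{2N}$. Set

$$E=L^+(\Sigma-LL^\top)(L^+)^\top,\qquad g_0=\tfrac12L^+\big(|\bar c_i|^2-\Gamma_{i1}\big)_{i\ge2}.$$

Then $(y_i-u)_{i\ge2}$ has covariance $\Sigma$ and mean $(-\Gamma_{i1}/2)_{i\ge2}$, as in (3.1) with $j=1$. ∎

The algorithm computes $g_0$ and $E$ only on rare events. Let $\mu_0$ be defined like $\mu$, with $g_0=0$ and $E=0$. Comparing Gaussian densities gives

$$|d\mu_0/d\mu-1|\le\varepsilon\qquad\text{on }\{|g|\le N^{O(1)}\}.\tag{4.2}$$

For $|c|\le N^{O(1)}$, the change of variable $u\mapsto y_c$ gives

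$$\mu(y_c>x)=e^{-x}\exp\big(\langle c,g_0\rangle+\tfrac12c^\top Ec\big)\le2e^{-x}.\tag{4.3}$$

It also shows that, conditionally on $y_c>x$, the overshoot $y_c-x$ is standard exponential and independent of $g\sim\mathrm{Normal}(g_0+(I+E)c,\,I+E)$.

### 4.2. Tiles and windows

Fix an integer parameter $2\le b\le N$ and let $H=S\Theta^3$. Put $v_0=1$ and $v_k=\max(1,\gamma(b^{k-1}))$ for $k\ge1$. Let $J$ be the least $k\ge0$ for which $v_{k+1}>Hv_k$ or $b^{k-1}\ge D$. Set

$$\varrho=b^{J-1},\qquad V=v_J,\qquad G=4\Theta\sqrt V .$$

Thus $\varrho$ is the first scale at which the variogram increases sharply, if there is one. By minimality of $J$,

$$J\le2+\Theta/\log b,\qquad \varrho\le N^2,\qquad V\le\min(H^J,N^5).\tag{4.4}$$

A grid of cubes of side $\varrho/\sqrt m$ partitions the sites into *tiles*. Within a tile, $\Gamma_{ij}\le V$. For each tile $\Delta$, pick $j\in\Delta$ and define the *window*

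$$W=W_\Delta=\{i:\Gamma_{ij}\le HV\}\supset\Delta .$$

By the choice of $J$, the window lies within distance $b\varrho$ of $t_j$; if $J=0$, it is $\{j\}$. Hence $\sum_\Delta|W_\Delta|=O(b^md)$. After sorting the tiles, all windows are found in $b^md\,\Theta^{O(1)}$ operations.

Fix a tile. Call a coordinate $a$ *fine* if $J\ge1$ and $\rho_a\le\varrho$, and *coarse* otherwise. Let $c_*$ be $c_j$ with its fine coordinates set to zero, and put $w_i=c_i-c_*$. By F3), $|c_j-c_*|^2\le2SV$. Together with F1) and F3), this gives

$$\|w_i\|_\infty\le\sqrt{2V}\ \ (i\in\Delta),\qquad|w_i|\le2\sqrt{HV}\ \ (i\in W),\qquad|w_i|\ge\tfrac12\sqrt{HV}\ \ (i\notin W).\tag{4.5}$$

Write $\bar c_*=c_*-c_1$ and change variables to $u'=y_{\bar c_*}$ and $\xi=g-\bar c_*$. Then

$$\mu_0=e^{-u'}du'\otimes\mathrm{Normal}(0,I)(d\xi),\qquad y_i=u'+\langle w_i,\xi\rangle-|w_i|^2/2.\tag{4.6}$$

Let $\mathcal R_\Delta=\{u'\le\Theta^2,\ \|\xi\|_\infty\le G\}$. Each $w_i$ has at most $2S$ nonzero entries, so on this set

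$$y_i\le u'+G\sqrt{2S}\,|w_i|-|w_i|^2/2\le u'+G^2S.\tag{4.7}$$

For $i\notin W$ we have $G\sqrt{2S}\le|w_i|/4$ by (4.5), and therefore $y_i\le\Theta^2-HV/16<\ell$. So *on $\mathcal R_\Delta$ the list involves only sites of $W$, and it is empty if $u'<\ell-G^2S$.*

Let $\mathcal E_\Delta$ be the set where the list is nonempty and its smallest site belongs to $\Delta$. As $\Delta$ varies, these sets partition the set where the list is nonempty. Define

$$\mu_\Delta^{\rm main}=(1-\varepsilon)\,\mu_0|_{\mathcal E_\Delta\cap\mathcal R_\Delta},\qquad\mu_\Delta^{\rm rare}=\mu|_{\mathcal E_\Delta}-\mu_\Delta^{\rm main}.$$

**Lemma 4.3.** *The measure $\mu_\Delta^{\rm rare}$ is nonnegative. The lists of a Poisson process with this intensity can be sampled at a cost with $L_p$ norm at most $C_p$.*

*Proof.* We have $|g|\le N^{O(1)}$ on $\mathcal R_\Delta$. By (4.2), the density $f=d\mu_\Delta^{\rm rare}/d\mu$ therefore satisfies $0\le f\le\mathbf 1_{\mathcal E_\Delta}(2\varepsilon+\mathbf 1_{\mathcal R_\Delta^c})$.

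For $i\in\Delta$, let $g^i=g_0+(I+E)\bar c_i$ be the mean of $g$ given $y_i>\ell$. By (4.5), $\|g^i-\bar c_*\|_\infty\le2\sqrt V\le G-2\Theta$. Hence

$$f\le\mathbf 1\{u'>\Theta^2\}+\sum_{i\in\Delta}\mathbf 1\{y_i>\ell\}\Big(2\varepsilon+\sum_{a=1}^n\mathbf 1\{|g_a-g_a^i|>2\Theta\}\Big).$$

By (4.3) and the Gaussian tail bound, each of the $N^{O(1)}$ summands has $\mu$-integral at most $4\Theta^2\varepsilon$. Their masses and conditional laws are explicit, by the description following (4.3). Apply Lemma 3.1. ∎

## 5. Sampling the Exceedances of a Layered Field

It remains to treat $\mu_\Delta^{\rm main}$. We do this in an abstract setting, which Lemma 6.1 will connect with (4.6).

Let $W$ be a set of at most $N$ sites, with partitions $\mathcal Q_0=\{W\},\mathcal Q_1,\dots,\mathcal Q_K$, called *layers*. The partitions need not be nested. Their members are *cells*, and cells of different layers are regarded as distinct. We write $k(Q)$ for the layer of $Q$, and $Q_k(i)$ for the cell of layer $k$ that contains $i$. The cell of layer 0 is the *root*.

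Each cell $Q$ other than the root carries a random vector $\xi_Q$, and a coefficient vector $w_{iQ}$ for each $i\in Q$. All coordinates of all $\xi_Q$ are iid standard normal variables conditioned to lie in $[-G,G]$. For a *level* $u\in\mathbb R$, the layered field is

$$Y_i^k=u+\sum_{l=1}^k\Big(\langle w_{iQ_l(i)},\xi_{Q_l(i)}\rangle-\tfrac12|w_{iQ_l(i)}|^2\Big).$$

Its list is $\{(i,Y_i^K):Y_i^K>\ell\}$. For a single coordinate $\xi$,

$$\mathbb Ee^{w\xi-w^2/2}=\frac{\Phi(G-w)-\Phi(-G-w)}{\Phi(G)-\Phi(-G)}\le1.\tag{5.1}$$

We need the following combinatorial notions.

- $P\preceq Q$, or $P$ is an *ancestor* of $Q$, if $P=Q$ or there is a chain of cells from $P$ to $Q$ in which the layers increase and consecutive cells intersect.
- The *shadow* $\operatorname{sh}(P)$ is the union of all cells $Q\succeq P$.
- $\operatorname{nb}(P)$ is the set of cells $T$ with $k(T)\le k(P)$ that meet $\operatorname{sh}(P)$.
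- A set of cells is *padded* if, together with any cell $Q$, it contains every $P$ such that $k(P)<k(Q)$ and $Q$ meets $\operatorname{sh}(P)$.
- $\operatorname{cl}(Q)$ is the smallest padded set containing $Q$. It contains all ancestors of $Q$.

We assume the following for some $\kappa$ and $\tau$.

**C1)** $|\operatorname{cl}(Q)|\le\kappa$ and $|\operatorname{nb}(Q)|\le\kappa$ for all $Q$.

**C2)** Each cell meets at most $\tau$ cells of the next layer, and each $\xi_Q$ has at most $\tau$ coordinates.

**C3)** Each cell is divided into at most $\tau$ *blocks*, each with a representative site. Let $\hat Y_i^k$ be the value of $Y^k$ at the representative of the block of $Q_k(i)$ containing $i$. Then $|\hat Y_i^k-Y_i^k|\le\log2$ always. In layer $K$ the blocks are singletons.

Below, $\tau_*$ denotes a quantity $(\kappa\tau\Theta)^{O(1)}$ that may change from line to line. Note that $i\in\operatorname{sh}(P)$ if and only if $P\preceq Q_K(i)$. Scanning the sites therefore yields the ancestors and the sets $\operatorname{nb}(Q)$ and $\operatorname{cl}(Q)$ of all cells in $|W|\tau_*$ operations.

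**Proposition 5.1.** *Assume* C1)–C3), *and let $0<\vartheta\le1$ and $U\ge1$. Consider a Poisson process of levels with intensity $\vartheta e^{-u}du$ on an interval of length at most $U$, marked by independent layered fields. Its nonempty lists can be sampled exactly, at a cost with $L_p$ norm at most $C_p\,|W|\,U\,(16\kappa)^{2K}\tau_*$.*

The rest of this section proves the proposition.

### 5.1. Hot and cold cells

Let $B=(16\kappa)^2$ and $\delta_k=e^\ell B^{k-K}$. A cell $Q$ of layer $k$ is *hot* if

$$\Psi_Q:=\sum_{i\in Q}e^{\hat Y_i^k}>\delta_k,$$

and *cold* otherwise. A set of cells is cold if all its members are. The quantity $\Psi_Q$ depends only on $u$ and the vectors of the ancestors of $Q$. Summing over blocks computes it in $\tau_*$ operations. Every site of the list lies in a hot cell of layer $K$, so it suffices to find the hot cells.

A *state* $\sigma$ consists of a level $u$, a padded set of *open* cells that includes the root, and the values of their vectors. The other cells are *hidden*. Under $\mathbb P_\sigma$ the hidden vectors have their unconditional law.

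The open cells containing a site $i$ occupy an initial segment of the layers. The last of them is the *tip* $T(i)$, and we put $\psi_i=\exp\hat Y_i^{k(T(i))}$. Let $Q$ be a hidden cell of layer $k$. For $i\in Q$, (5.1) and C3) give $\mathbb E_\sigma e^{Y_i^k}\le2\psi_i$. By Markov's inequality,

$$\mathbb P_\sigma(Q\text{ hot})\le\pi(Q):=\frac4{\delta_k}\sum_{i\in Q}\psi_i.\tag{5.2}$$

The algorithm will learn that certain hidden cells are cold without opening them. A set $\mathcal N$ of hidden cells is *admissible* if, for each $Q\in\mathcal N$, every cell of the preceding layer that meets $Q$ either belongs to $\mathcal N$ or is open and cold. Following the cells that contain a site back to its tip shows that all sites in members of an admissible set have cold tips. We abbreviate $\mathbb P_\sigma(\cdot\mid\mathcal N\text{ cold})$ to $\mathbb P_\sigma(\cdot\mid\mathcal N)$.

Order the cells, first by layer, and let $\mathcal F_{<Q}$ be the set of members of $\mathcal F$ that precede $Q$. If $\mathcal N$ and $\mathcal N\cup\mathcal F$ are admissible, then so is $\mathcal N\cup\mathcal F_{<Q}$.

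A *cover* of a set $\mathcal F$ of hidden cells is a collection of at most $\kappa^2$ cells that contains the tips of all sites in members of $\mathcal F$. Suppose $\mathcal F$ has a cover and lies in an admissible set. With $T$ running over the open cold cells of the cover,

$$\sum_{Q\in\mathcal F}\pi(Q)\le\sum_T\sum_{k>k(T)}\frac{4\Psi_T}{\delta_k}\le\frac{8\kappa^2}B=\frac1{32}.\tag{5.3}$$

This bound is the reason for letting the thresholds $\delta_k$ increase.

Now let $\mathcal N$ be admissible and let $Q$ be any hidden cell. Write $\mathcal G$ for the set of hidden cells in $\operatorname{cl}(Q)$, and $\sigma x$ for the state obtained by opening $\mathcal G$ with values $\xi_{\mathcal G}=x$. Let $\mathcal N^{\rm near}$ be the set of members of $\mathcal N$ with an ancestor in $\mathcal G$, and let $\mathcal N^{\rm far}=\mathcal N\setminus\mathcal N^{\rm near}$. Define

$$q(x)=\mathbb P_{\sigma x}(\mathcal N^{\rm near}\text{ cold}\mid\mathcal N^{\rm far}),\qquad\bar q=\mathbb P_\sigma(\mathcal N^{\rm near}\text{ cold}\mid\mathcal N^{\rm far}).$$

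**Lemma 5.2.**

1. *If $P$ is hidden, the tips of all sites in $\operatorname{sh}(P)$ belong to $\operatorname{nb}(P)$.*
2. *The set $\bigcup_{P\in\mathcal G}\operatorname{nb}(P)$ is a cover of $\mathcal N^{\rm near}$ in $\sigma$, and of $\mathcal N^{\rm near}\setminus\mathcal G$ in $\sigma x$.*
3. *$\mathcal N^{\rm far}$ is admissible in $\sigma$ and in $\sigma x$. If $\mathcal N\cap\mathcal G$ is cold in $\sigma x$, then $\mathcal N\setminus\mathcal G$ is admissible in $\sigma x$.*
4. *We have $\mathbb P_\sigma(\mathcal N\text{ cold})>0$, $\ \bar q\ge15/16$, and*

$$\mathbb P_\sigma(\xi_{\mathcal G}\in dx\mid\mathcal N)=\frac{q(x)}{\bar q}\,\mathbb P(\xi_{\mathcal G}\in dx).\tag{5.4}$$

*Proof.* (1) The tip of such a site is open and meets $\operatorname{sh}(P)$. If its layer exceeded $k(P)$, padding would force $P$ to be open.

(2) The first claim follows from (1) and C1). For the second, a tip in $\sigma x$ is either a tip in $\sigma$ or a member of $\mathcal G$, and $P\in\operatorname{nb}(P)$.

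(3) A cell of the preceding layer that meets a member of $\mathcal N^{\rm far}$ is an ancestor of that member. It therefore lies neither in $\mathcal G$ nor in $\mathcal N^{\rm near}$, which proves the first claim. The second is immediate from the definition.

(4) We use induction on $|\mathcal N|$, and prove simultaneously that $\mathbb P_\sigma(Q\text{ hot}\mid\mathcal N)\le2\pi(Q)$ for every hidden $Q$. For empty $\mathcal N$ this is (5.2). Otherwise let $P$ be the last member of $\mathcal N$. By the induction hypothesis, (1) and (5.3),

$$\mathbb P_\sigma(P\text{ hot}\mid\mathcal N_{<P})\le2\pi(P)\le1/16,$$

so $\mathbb P_\sigma(\mathcal N\text{ cold})>0$.

For $P\in\mathcal N^{\rm near}$, the set $\mathcal N^{\rm far}\cup\mathcal N^{\rm near}_{<P}$ is admissible and smaller than $\mathcal N$. Hence, by (2) and (5.3),

$$\bar q=\prod_{P\in\mathcal N^{\rm near}}\Big(1-\mathbb P_\sigma\big(P\text{ hot}\mid\mathcal N^{\rm far}\cup\mathcal N^{\rm near}_{<P}\big)\Big)\ge1-2\sum_{P\in\mathcal N^{\rm near}}\pi(P)\ge\frac{15}{16}.$$

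The event that $\mathcal N^{\rm far}$ is cold is independent of $\xi_{\mathcal G}$, so (5.4) is Bayes' formula. Finally, $x$ determines whether $Q$ is hot. Thus (5.2) and (5.4) give $\mathbb P_\sigma(Q\text{ hot}\mid\mathcal N)\le\pi(Q)/\bar q\le2\pi(Q)$. ∎

### 5.2. Finding the first hot cell

The next two functions call each other and leave their arguments unchanged. A call $\mathrm{First}(\sigma,\mathcal N,\mathcal F,\theta)$ is *valid* if $\mathcal N$ and $\mathcal F$ are disjoint, $\mathcal N$ and $\mathcal N\cup\mathcal F$ are admissible, $\mathcal F$ comes with a cover, and $\theta\in\{1,2\}$. All random choices use fresh randomness.

**Function** $\mathrm{Test}(\sigma,\mathcal N,Q,x)$**: Returns 'true' with probability $q(x)$**

Step 1: If a cell of $\mathcal N\cap\mathcal G$ is hot in $\sigma x$, return 'false'.

Step 2: Return 'true' if $\mathrm{First}(\sigma x,\mathcal N^{\rm far},\mathcal N^{\rm near}\setminus\mathcal G,1)$ returns 'none', and 'false' otherwise.

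**Function** $\mathrm{First}(\sigma,\mathcal N,\mathcal F,\theta)$**: Samples the first hot cell of $\mathcal F$, given that $\mathcal N$ is cold**

Step 1: Select at most one triple $(T,k,i)$, where $T$ is an open cold cell of the cover, $k>k(T)$ and $i\in T$. Each triple has probability $8\theta\exp(\hat Y_i^{k(T)})/\delta_k$. If no triple is selected, return 'none'.

Step 2: Set $Q\leftarrow Q_k(i)$. If $T\ne T(i)$ or $Q\notin\mathcal F$, return 'none'.

Step 3: Let $z=\mathbb E_\sigma e^{Y_i^k}$. Sample $x$ with density $e^{Y_i^k}/z$ relative to the unconditional law of $\xi_{\mathcal G}$. Continue with probability

$$\frac z{2\psi_i}\cdot\frac{e^{\hat Y_i^k}}{2e^{Y_i^k}}\cdot\frac{\delta_k}{\Psi_Q}\mathbf 1\{\Psi_Q>\delta_k\},$$

and otherwise return 'none'.

Step 4: If $\mathrm{First}(\sigma,\mathcal N,\mathcal F_{<Q},1)$ does not return 'none', return 'none'.

Step 5: Set $\mathcal N_1\leftarrow\mathcal N\cup\mathcal F_{<Q}$. If $\mathrm{Test}(\sigma,\mathcal N_1,Q,x)$ is 'false', return 'none'.

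Step 6: Sample an integer $j\ge0$ with mass function $2^{-j-1}$. Call $\mathrm{First}(\sigma,\mathcal N_1^{\rm far},\mathcal N_1^{\rm near},2)$ a total of $j$ times. If any of these calls returns 'none', return 'none'.

Step 7: Return $(Q,x)$.

By (5.3), the probabilities in Step 1 add up to at most $1/8$. That step is carried out by choosing a block and then a uniform site in it. In Step 3, each of the three factors is at most 1, and $z$ is explicit by (5.1). The coordinates of $x$ are independent truncated normal variables.

**Lemma 5.3.** *A valid call of* First *returns $(Q,x)$ with probability*

$$\theta\,\mathbb P_\sigma\big(Q\text{ is the first hot cell of }\mathcal F,\ \xi_{\mathcal G}\in dx\mid\mathcal N\big),$$

*and otherwise returns 'none'. If $\mathcal N$ is admissible,* Test *returns 'true' with probability $q(x)$. Suppose that membership in $\mathcal N$ and $\mathcal F$ can be decided in $\tau_*$ operations. Then the cost of either function has $L_p$ norm at most $C_p\tau_*$. For* First, *this also holds conditionally on the outcome of Step 1.*

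*Proof.* The claim about Test follows from the claim about First. We prove the latter by induction on $|\mathcal N\cup\mathcal F|$, for all states at once. By Lemma 5.2, all recursive calls are valid. They involve only cells of $\mathcal N_1$, which is smaller than $\mathcal N\cup\mathcal F$.

Fix $Q\in\mathcal F$. The tips of its sites are cold and belong to the cover. So Step 2 is passed with a given $i\in Q$ with probability $8\theta\psi_i/\delta_k$. The probability of passing Step 3 with the pair $(Q,x)$ is therefore

$$\sum_{i\in Q}\frac{8\theta\psi_i}{\delta_k}\cdot\frac{e^{Y_i^k}}z\cdot\frac{z\,e^{\hat Y_i^k}\,\delta_k}{4\psi_i\,e^{Y_i^k}\,\Psi_Q}\,\mathbf 1\{Q\text{ hot}\}\,\mathbb P(\xi_{\mathcal G}\in dx)=2\theta\,\mathbf 1\{Q\text{ hot}\}\,\mathbb P(\xi_{\mathcal G}\in dx).$$

Let $q$ and $\bar q$ refer to $\mathcal N_1$. By the induction hypothesis, Step 4 is passed with probability $\mathbb P_\sigma(\mathcal F_{<Q}\text{ cold}\mid\mathcal N)$, and Step 5 with probability $q(x)$. Step 6 is passed with probability

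$$\sum_{j\ge0}2^{-j-1}\big(2(1-\bar q)\big)^j=\frac1{2\bar q}.$$

Multiplying these four factors and applying (5.4) to $\mathcal N_1$ proves the formula.

For the cost, note that a call gets past Step 1 with probability at most $1/8$, whatever has happened before. It then makes at most $2+j$ further calls of First. The total number $Z$ of calls is thus dominated by the size of a Galton–Watson tree with mean offspring $3/8$ and geometric offspring tails. So $\|Z\|_p\le C_p$, also conditionally on the outcome of the initial Step 1.

The sets $\mathcal N$ and $\mathcal F$ are never written out. Those passed to a call are defined from those of its parent by a rule that costs $\tau_*$ to evaluate on a given cell. Opened values are stored in a dictionary and removed on return. A call at depth $l$ therefore costs at most $(l+1)\tau_*$ apart from its subcalls, and the total is at most $\tau_*Z^2$. ∎

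**Function** $\mathrm{Open}(Q)$**: Opens a hidden cell, updating $\sigma$ and $\mathcal N$**

Step 1: Sample $x$ from the unconditional law of $\xi_{\mathcal G}$ until $\mathrm{Test}(\sigma,\mathcal N,Q,x)$ is 'true'.

Step 2: Set $\sigma\leftarrow\sigma x$ and $\mathcal N\leftarrow\mathcal N\setminus\mathcal G$.

By Lemma 5.2, the accepted $x$ has law $\mathbb P_\sigma(\xi_{\mathcal G}\in\cdot\mid\mathcal N)$, and $\mathcal N$ remains admissible. Each trial succeeds with probability $\bar q\ge15/16$. By (3.2), the cost has $L_p$ norm at most $C_p\tau_*$.

### 5.3. Exploring one term

We say that $(\sigma,\mathcal N)$ is *ready for stage $k$* if $\mathcal N$ is admissible, $\mathcal N$ contains all hidden cells of layers below $k$, and no cell of a layer above $k$ is open or belongs to $\mathcal N$.

**Algorithm E: Samples the list, starting from a pair that is ready for stage $k_0$**

For $k=k_0,\dots,K$, carry out Steps 1–3.

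Step 1: Apply Open to every hidden cell of layer $k$ that meets a hot cell of layer $k-1$.

Step 2: Put in a queue all hidden cells of layers at most $k$ that meet an open cell of the preceding layer.

Step 3: While the queue is nonempty, remove a cell $P$ from it. If $P$ is hidden, let $\mathcal F=\{Q\succeq P:k(Q)=k,\ Q\notin\mathcal N\}$ and call $\mathrm{First}(\sigma,\mathcal N,\mathcal F,1)$ with cover $\operatorname{nb}(P)$.

- If the answer is 'none', set $\mathcal N\leftarrow\mathcal N\cup\mathcal F$.
- If it is $(Q,x)$, set $\sigma\leftarrow\sigma x$ and $\mathcal N\leftarrow(\mathcal N\cup\mathcal F_{<Q})\setminus\mathcal G$. Add to the queue all hidden cells of layers at most $k$ that meet a cell of $\mathcal G$ in the preceding layer.

After stage $K$, read off the list from the hot cells of layer $K$.

**Lemma 5.4.** *The set of hot cells and the list found by Algorithm E have their joint law under $\mathbb P_\sigma(\cdot\mid\mathcal N)$. Suppose the algorithm starts with at most $\kappa$ open cells and finds $h$ hot cells in total. Then it makes at most $\tau_*(1+h)$ calls of* Open *and* First, *and at most $\tau_*(1+h)$ other operations.*

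*Proof.* Imagine a field drawn from $\mathbb P_\sigma(\cdot\mid\mathcal N)$. By Lemmas 5.2 and 5.3, each valid call has the same conditional law as the answer to the corresponding question about this field. After the update, the conditional law of the field is again $\mathbb P_\sigma(\cdot\mid\mathcal N)$, for the new pair. So we may suppose that the algorithm inspects this field.

We check that the calls are valid. Any cell of a layer below $k$ that is opened during stage $k$ comes from $\mathcal N$, and so is cold. Hence, from the end of Step 1 onwards, every cell of layer $k-1$ that meets a hidden cell of layer $k$ is in $\mathcal N$ or is open and cold. Thus $\mathcal N\cup\mathcal F$ is admissible in Step 3. By Lemma 5.2, $\operatorname{nb}(P)$ is a cover of $\mathcal F$, and the updates preserve admissibility.

Let $Q$ be a cell of layer $k$ that is still hidden at the end of stage $k$. Take $i\in Q$, and let $P$ be the cell containing $i$ in the layer following its tip. Then $P\preceq Q$, $P$ is hidden, and $P$ has been in the queue. Its call returned 'none', because any other answer would have opened $P$. Hence $Q\in\mathcal N$. The pair is therefore ready for stage $k+1$, and after stage $K$ all hidden cells are cold.

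Each hot cell causes at most $\tau$ calls of Open, and each answer $(Q,x)$ finds a new hot cell. So at most $\kappa+\kappa(\tau+1)h$ cells are ever open. In each stage, an open cell contributes at most $\tau$ entries to the queue. Since $K\le\kappa$, this gives the bounds. ∎

Membership in $\mathcal N$ can be decided in $\tau_*$ operations throughout. Below layer $k$, it means being hidden. In layer $k$, we store with each processed $P$ the position in the order up to which its set $\mathcal F$ was declared cold. We then test a hidden cell by scanning its ancestors.

### 5.4. The full Poisson process

*Proof of Proposition 5.1.* Start each term in the state where only the root is open, with $\mathcal N=\emptyset$. The root is hot when $|W|e^u>\delta_0$. These levels have total intensity at most $|W|/\delta_0$. We generate them and run Algorithm E from stage 1.

For a level with a cold root, we call $\mathrm{First}(\sigma,\emptyset,\mathcal F,1)$, where $\mathcal F$ is the set of all hidden cells and the root is the cover. If the answer is 'none', the list is empty. If it is $(Q,x)$, then $(\sigma x,\mathcal F_{<Q}\setminus\mathcal G)$ is ready for stage $k(Q)$. We store the position of $Q$ with the root and run Algorithm E.

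There are far too many levels with a cold root to generate them all. However, Step 1 of the call selects a triple with probability $8|W|e^u\sum_{k\ge1}\delta_k^{-1}$, and the remaining levels have empty lists. After multiplication by $\vartheta e^{-u}$, the levels for which a triple is selected form a *homogeneous* Poisson process, of rate at most $|W|/\delta_0$. We generate only these levels, and run Step 1 conditionally on a selection. By Lemmas 5.3 and 5.4, the lists and the hot cells have the correct law.

For a cell $Q$ of layer $k$, the number of terms in which $Q$ is hot is a Poisson variable. Let $\Psi_Q^0$ be the value of $\Psi_Q$ at level 0. By (5.1) and C3), the mean of this variable is at most

$$\int_{\mathbb R}e^{-u}\,\mathbb P(e^u\Psi_Q^0>\delta_k)\,du=\frac{\mathbb E\Psi_Q^0}{\delta_k}\le\frac{2|Q|}{\delta_k}.$$

Since $\delta_k\le1$, its $L_p$ norm is at most $C_p|Q|/\delta_k$. Summing over all cells, the total number of hot cells in all terms has $L_p$ norm at most $C_p|W|/\delta_0$.

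By Lemma 5.4, the number of outermost calls then has $L_p$ norm at most $C_p\tau_*U|W|/\delta_0$, for every $p$. Each call has conditional cost at most $C_p\tau_*$ in $L_p$. The proposition follows from (3.2) and $1/\delta_0=\Theta^2(16\kappa)^{2K}$. ∎

## 6. Final Algorithm and Proof of Theorem 2.1

We first show that each window fits the setting of Section 5.

**Lemma 6.1.** *Condition $\xi$ in (4.6) on $\|\xi\|_\infty\le G$. Then $(y_i)_{i\in W}$ equals $(Y_i^K)_{i\in W}$ for a layered field with level $u'$ that satisfies* C1)–C3) *with*

$$K=1+2^mJ,\qquad\kappa=O(K),\qquad\tau=(bV\Theta)^{O(1)}.$$

*The layered field can be set up in $|W|\tau_*$ operations.*

*Proof.* We ignore coordinates on which all $w_i$, $i\in W$, vanish. Layer 1 consists of the single cell $W$, which carries the coarse coordinates. If $J=0$, then $W$ is a singleton and we are done.

For $J\ge1$, put $r_l=b^{J-l}$ for $1\le l\le J$, so that $r_1=\varrho$ and $r_J=1$. Divide the fine coordinates into groups. Group $l<J$ contains those with range in $(r_{l+1},r_l]$, and group $J$ those with range at most 1.

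For $l=1,\dots,J$ in turn, add $2^m$ layers. They are the partitions of $W$ induced by the grids of cubes of side $2r_l$, shifted by the vectors in $r_l\{0,1\}^m$. A set of sup-norm diameter less than $r_l$ lies in a cube of one of these grids. On fine coordinates, $w_i$ agrees with $c_i$. By F2), each coordinate of group $l$ can therefore be attached to a single cell that contains all sites of $W$ at which it is nonzero. This gives $Y_i^K=y_i$.

*Condition* C1). Let $d_k$ be the side of the cubes in layer $k\ge2$. These numbers are nonincreasing, and $\sum_{k'\ge k}d_{k'}\le2^{m+1}d_k$. So the shadow of a cell of layer $k$ has diameter $O(d_k)$, and it meets $O(1)$ cells in each layer up to $k$. Summing these diameters along a chain shows that any $P\in\operatorname{cl}(Q)$ with $k(P)\ge2$ lies within distance $O(d_{k(P)})$ of $Q$. Hence $\operatorname{cl}(Q)$ also has $O(1)$ cells in each layer.

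*Condition* C2). A cell meets $O(b^m)$ cells of the next layer. By F2), it carries $O(Sb^m)$ coordinates. For group $J$ we use here that, by B1), a cell contains $O(1)$ sites.

*Condition* C3). The root needs only one block, and in the layers of group $J$ we use singletons. Let $k$ be layer 1 or a layer of a group $l<J$, and put $r=r_1$ or $r=r_{l+1}$, respectively. A cell of layer $k$ lies in a cube of side $2br$. All coordinates in layers up to $k$ have range greater than $r$, and $\gamma(r)\le V$. By F3) and (4.5),

$$|Y_i^k-Y_{i'}^k|\le\big(G+2\sqrt{HV}\big)\cdot2S\sqrt{SV}\;\frac{|t_i-t_{i'}|}r .$$

So cubes of side $r/(V\Theta^{O(1)})$ can serve as blocks, and a cell has $(bV\Theta)^{O(1)}$ of them.

All these objects are obtained by sorting the sites of $W$ and their nonzero coordinates. ∎

**Algorithm M: Samples $(M(t_1),\dots,M(t_d))$, given $D$, $N$ and $b$**

Step 1: Compute the vectors of Lemma 4.1, the tiles and the windows.

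Step 2: For each tile $\Delta$, apply Proposition 5.1 to the layered field of Lemma 6.1, with levels in $[\ell-G^2S,\Theta^2]$ and $\vartheta=(1-\varepsilon)(2\Phi(G)-1)^n$. Keep the lists whose smallest site lies in $\Delta$.

Step 3: For each tile $\Delta$, sample the lists of a Poisson process with intensity $\mu_\Delta^{\rm rare}$, using Lemma 4.3.

Step 4: If every site appears in some list, return for each site the largest value listed.

Step 5: Otherwise discard the lists, and return a fresh sample from Lemma 3.2.

The algorithm is exact. By (4.6), (4.7) and the statement following them, Step 2 produces the lists of a Poisson process with intensity $\mu_\Delta^{\rm main}$. The factor $(2\Phi(G)-1)^n$ is the probability of $\|\xi\|_\infty\le G$. The intensities of Steps 2 and 3, summed over all tiles, give $\mu$ restricted to the set where the list is nonempty. By Lemma 4.2, these steps therefore produce the nonempty lists of (1.1).

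Step 4 returns $(M_i)$ on the event $\min_iM_i>\ell$. Step 5 is reached with the probability of the complementary event, and returns a sample from the conditional law given that event.

### 6.1. Computational complexity

Step 1 costs $b^md\,\Theta^{O(1)}$. By Lemma 4.3, Step 3 costs at most $C_pd$ in $L_p$. Step 5 is reached with probability at most $de^{-\Theta^2}$, so by Lemma 3.2 its cost is at most $C_p$ in $L_p$. Step 4 only reads the lists.

In Step 2 we may take $U=V\Theta^{O(1)}$. By (4.4) and Lemma 6.1, we have $V\le\Theta^{O(J)}$, $K=O(J+1)$ and $\kappa=O(\Theta)$. Summing the bound of Proposition 5.1 over the tiles, and using $\sum_\Delta|W_\Delta|=O(b^md)$, we obtain

$$\|R\|_p\le C_p\,d\,b^{C}\,\Theta^{C(J+1)},\tag{6.1}$$

where $C$ depends only on $m$.

### 6.2. Choosing $b$

Take $b=\lceil\exp\sqrt{\Theta\log\Theta}\,\rceil$. Then $J\le2+\sqrt{\Theta/\log\Theta}$ by (4.4). Both $b^C$ and $\Theta^{C(J+1)}$ are $\exp O(\sqrt{\Theta\log\Theta})$, so (6.1) completes the proof of Theorem 2.1. ∎

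*Proof of Corollary 2.2.* We first verify B2), by a standard argument; see [18]. Let $\chi$ be a Schwartz function with $\chi(0)=1$ whose Fourier transform is nonnegative and compactly supported. After a dilation, $\sum_{j\ne i}|\chi(t_i-t_j)|\le1/2$ for every set of points at mutual distance at least 1. The matrix $(\chi(t_i-t_j))$ then has all eigenvalues at least $1/2$.

The Fourier transform of $e^{-s|\cdot|^2}$ is at least $2\lambda(s)\hat\chi$, for a positive continuous function $\lambda$ that depends only on $m$. Hence, if $\sum_ix_i=0$,

$$\operatorname{Var}\Big(\sum_ix_iX(t_i)\Big)\ge\frac{\beta_0}2|x|^2+\frac12\int\sum_{i,j}x_ix_je^{-s|t_i-t_j|^2}\nu(ds)\ge\frac12\Big(\beta_0+\int\lambda\,d\nu\Big)|x|^2 .$$

The constant is positive unless $\gamma$ is a multiple of $r^2$.

For part 1, take $q$ as the unit of length. Then B2) holds with a fixed constant, $D=O(d^a)$ and $\gamma(D)\le D^2\gamma(1)$. So we may take $N=d^{O(1)}$ in Theorem 2.1.

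For part 2, take $b=\lceil\Theta^{C'}\rceil$, with $C'=C'(m,\alpha)$ so large that $v_2>Hv_1$ for large $d$. Then $J\le1$, and (6.1) gives the claim.

For part 3, take $d^{-a}$ as the unit of length. The variogram becomes $d^{-a\alpha}r^\alpha$, the constant in B2) is of order $d^{-a\alpha}$, and $D=d^{2a}$. Again $N=d^{O(1)}$. ∎
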